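\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\mathbb{R}_{\geqslant 0}}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Proving the Duffin--Schaeffer conjecture with a Schur test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the bilinear gcd estimate from which
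Hauke-Treuer, Vazquez and Walker derive the Duffin--Schaeffer conjecture. An
induction on primes reduces the estimate to one application of H\"older's
inequality, with no passage to a regular subgraph and no case analysis on the
anatomy of integers. The argument yields a stronger, weighted inequality. From
it we recover the conjecture, and the almost sharp error term of
Koukoulopoulos, Maynard and Yang, by bounding the variance with a single dyadic
sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a function $\psi:\N\to\Rp$. A basic problem of metric Diophantine
approximation is to decide whether a randomly chosen $\alpha\in[0,1]$ has
infinitely many approximations
\begin{equation}\label{eq:approx}
\Big|\alpha-\frac an\Big|\le\frac{\psi(n)}{n}.
\end{equation}
Khintchine \cite{K24} solved this problem under a monotonicity assumption.
Duffin and Schaeffer \cite{DS41} showed that his criterion fails for general
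$\psi$, and conjectured a replacement for reduced fractions. Their conjecture
was proved by Koukoulopoulos and Maynard. Let $S(N,\alpha)$ count the coprime
pairs $(a,n)\in\mathbb Z\times\N$ with $n\le N$ that satisfy \eqref{eq:approx},
and put
\[
\Psi(N):=\int_0^1S(N,\alpha)\,\mathrm d\alpha
=\sum_{n\le N}\frac{2\varphi(n)\psi(n)}{n}.
\]

\begin{Theorem}[Theorem 1, \cite{KM20}]\label{thm:KM}
If $\Psi(N)\to\infty$, then $S(N,\alpha)\to\infty$ for almost all
$\alpha\in[0,1]$.
\end{Theorem}

Aistleitner, Borda and Hauke \cite{ABH23} found an asymptotic formula for
$S(N,\alpha)$. Its relative error was reduced to
$\exp(-(\log\Psi(N))^{1/2-\eps})$ by Hauke-Treuer, Vazquez and Walker
\cite[Corollary 1.3]{HVW}. Independently, Koukoulopoulos, Maynard and Yang
obtained the following stronger bound.

\begin{Theorem}[Theorem 1, \cite{KMY25}]\label{thm:KMY}
If $\psi\le1/2$ and $\Psi(N)\to\infty$, then for every $\eps>0$ and almost all
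$\alpha\in[0,1]$,
\[
S(N,\alpha)=\Psi(N)+O_{\alpha,\eps}\big(\Psi(N)^{\frac12+\eps}\big)
\qquad(N\to\infty).
\]
\end{Theorem}

The hard part of these results is to bound the weight of the pairs of
denominators with a large common divisor. The papers \cite{ABH23,KM20,KMY25} do
this with GCD graphs. Building on Green and Walker \cite{GW21}, the authors of
\cite{HVW} replaced that machinery by one bilinear estimate, which they proved
by analysing a minimal counterexample. Their method is surveyed in \cite{H25},
and Vazquez \cite{V24} extended it to reach Theorem \ref{thm:KMY}. Our purpose
is to give a simpler proof of this bilinear estimate. We keep the notation of
\cite{HVW}.

\begin{Definition}[Measures]
Given $\psi,\theta,f,g:\N\to\Rp$, $V\subset\N$ and $\E\subset\N\times\N$, put
\[
\mu_\psi^f(v):=\frac{f(v)\psi(v)}{v},\qquad
\mu_\psi^f(V):=\sum_{v\in V}\mu_\psi^f(v),\qquad
\mu_{\psi,\theta}^{f,g}(\E):=\sum_{(v,w)\in\E}\mu_\psi^f(v)\mu_\theta^g(w).
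\]
For $v,w\in\N$, put also
\[
D_{\psi,\theta}(v,w):=\frac{\max(w\psi(v),v\theta(w))}{\gcd(v,w)},\qquad
r(v,w):=\frac{vw}{\gcd(v,w)^2}.
\]
\end{Definition}

\begin{Theorem}[Theorem 1.7, \cite{HVW}]\label{thm:HVW}
For each $\eps\in(0,2/5]$ there is $p_0(\eps)>0$ with the following property.
Take finitely supported $\psi,\theta:\N\to\Rp$ and multiplicative
$f,g:\N\to\Rp$ with
\begin{equation}\label{eq:conv}
(1\star f)(n)\le n,\qquad(1\star g)(n)\le n\qquad(n\in\N).
\end{equation}
Take $t\ge1$, $C\in\mathbb R$, $V,W\subset\N$, and a set
$\E\subset(V\cap\supp\psi)\times(W\cap\supp\theta)$ whose elements satisfy
\[
D_{\psi,\theta}(v,w)\le1\qquad\text{and}\qquad
\sum_{\substack{p\mid r(v,w)\\ p\ge t}}\frac1p\ge C.
\]
Then
\[
\mu_{\psi,\theta}^{f,g}(\E)\le1000^{P_{\psi,\theta}(\eps)}
\big(\mu_\psi^f(V)\mu_\theta^g(W)e^{-Ct}\big)^{\frac12+\eps},
\]
where $P_{\psi,\theta}(\eps)$ is $p_0(\eps)$ plus the number of primes
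$p\le p_0(\eps)$ that divide $vw$ for some $(v,w)\in\supp\psi\times\supp\theta$.
\end{Theorem}

It is easier to prove a stronger statement, in which a multiplicative weight
takes the place of the condition involving $t$ and $C$.

\begin{Theorem}[Weighted bilinear bound]\label{thm:main}
Let $\eps\in(0,1/2)$, $q:=\frac2{1-2\eps}$ and $K\ge1$. Let
$\kappa(n)=\prod_{p\mid n}\kappa_p$, where $1\le\kappa_p\le K$ for all primes
$p$, and suppose that
\[
H:=\prod_p\Big(1+\frac{\kappa_p^q-1}{p}\Big)<\infty.
\]
Let $\psi,\theta,f,g:\N\to\Rp$, with $f$ and $g$ satisfying \eqref{eq:conv}.
Let $V,W\subset\N$ be finite, and let $\E\subset V\times W$ be a set on which
$D_{\psi,\theta}\le1$. Then
\begin{equation}\label{eq:main}
\sum_{(v,w)\in\E}\mu_\psi^f(v)\mu_\theta^g(w)\,\kappa(r(v,w))
\ll_{\eps,K}H^2\big(\mu_\psi^f(V)\mu_\theta^g(W)\big)^{\frac12+\eps}.
\end{equation}
\end{Theorem}

\subsection*{Remarks}
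\begin{enumerate}
\item The functions $f$ and $g$ need not be multiplicative.
\item The weight may be placed on small primes as well as on large ones. Small
primes are the subject of separate estimates in \cite[Proposition 7.3]{KMY25}
and \cite{V24}.
\item All four theorems above are proved in full here. Theorems \ref{thm:HVW}
and \ref{thm:main} use no information on the distribution of primes. Theorems
\ref{thm:KM} and \ref{thm:KMY} use only Mertens' bound
$\sum_{p\le x}1/p\le\log\log(3x)+O(1)$ for $x\ge1$. Neither Gallagher's
zero--one law nor the fundamental lemma of sieve theory is needed.
\end{enumerate}

\subsection*{Theorem \ref{thm:main} implies Theorem \ref{thm:HVW}}
Intersecting with the supports of $\psi$ and $\theta$, we may assume that $V$
and $W$ are finite. Take $\kappa_p=e^{t/p}$ for $p\ge t$ and $\kappa_p=1$ for
$p<t$, with $K=e$. By convexity, $\kappa_p^q-1\le e^qt/p$ for $p\ge t$. Since
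$\sum_{n\ge t}n^{-2}\le2/t$, we get $H\le\exp(2e^q)$. For $(v,w)\in\E$ we have
\[
\kappa(r(v,w))\ge\max(1,e^{Ct})\ge e^{Ct(\frac12+\eps)}.
\]
Thus \eqref{eq:main} gives the required inequality with a constant depending
only on $\eps$. Choose $p_0(\eps)$ so that $1000^{p_0(\eps)}$ exceeds this
constant. \qed

\medskip
Section \ref{sec:strategy} reduces Theorem \ref{thm:main} to two propositions
and compares the argument with earlier ones. The propositions are proved in
Sections \ref{sec:step} and \ref{sec:centred}. Section \ref{sec:application}
contains the deduction of Theorems \ref{thm:KM} and \ref{thm:KMY}.

\subsection*{Notation}
The letter $p$ denotes a prime, $\nu_p$ is the $p$-adic valuation, and $\star$
is Dirichlet convolution. Given $\eps\in(0,1/2)$, we write $s:=\frac12+\eps$,
so that $\frac1q=\frac12-\eps=1-s$. In Sections
\ref{sec:strategy}--\ref{sec:centred} we fix $\eps$, $K$ and $\kappa$, and
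implied constants depend only on $\eps$ and $K$.

\section{Proof strategy}\label{sec:strategy}

A \emph{system} is a tuple $(\psi,\theta,f,g,V,W,\E)$ satisfying the hypotheses
of Theorem \ref{thm:main}. We write $\Sigma(\E)$ for the left-hand side of
\eqref{eq:main}, and $X:=\mu_\psi^f(V)\mu_\theta^g(W)$. If $X=0$, then
$\Sigma(\E)=0$.

\begin{Definition}[Centred systems]
A system is \emph{centred at $p$} if there is an integer $k\ge0$ such that
every $(v,w)\in\E$ has $\nu_p(v)=k$ or $\nu_p(w)=k$. For a finite set
$\mathcal P$ of primes, let $M(\mathcal P)$ be the supremum of $\Sigma(\E)/X^s$
over all systems with $X>0$ that are centred at every prime outside
$\mathcal P$.
\end{Definition}

\begin{Proposition}[Cost of centring one prime]\label{prop:step}
If $p\notin\mathcal P$, then
\[
M(\mathcal P\cup\{p\})\le\big(1+O(p^{-1-2\eps})\big)M(\mathcal P).
\]
\end{Proposition}

\begin{Proposition}[Systems centred at every prime]\label{prop:centred}
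We have $M(\emptyset)\le H^2$.
\end{Proposition}

As $\sum_pp^{-1-2\eps}$ converges, the two propositions give
$M(\mathcal P)\ll H^2$ uniformly in $\mathcal P$. Every system is centred, with
$k=0$, at all but finitely many primes. Theorem \ref{thm:main} follows.

\medskip
Several ingredients come from earlier work. Treating one prime at a time is the
idea of Koukoulopoulos and Maynard \cite{KM20}, and the reduction to pairs
arranged around a single integer comes from \cite{GW21,HVW}. The rescaling in
Lemma \ref{lem:remove} is that of \cite[Lemma 3.1]{HVW}, except that we rescale
$f$ and $g$ too. Lemma \ref{lem:dichotomy} is a weak form of
\cite[Lemma 2.1]{GW21} and \cite[Lemma 3.2]{HVW}. Its statement is closest to
the one-coordinate concentration lemma in \cite[Section 2]{O26}, a preprint
that adapts these methods to inhomogeneous approximation. That section also
uses a direct induction on primes, to bound bilinear forms with kernel
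$r(v,w)^{-\sigma}$ for $\sigma>1/q$. The condition $D_{\psi,\theta}\le1$
supplies only the endpoint $\sigma=1/q$, where removing a prime costs a factor
$1+O(1/p)$. Our product converges because a prime may be centred instead of
removed.

The main new step is the proof of Proposition \ref{prop:centred}. At the
corresponding point, \cite{HVW} and \cite{V24} pass to a subgraph in which every
vertex has large degree, select extremal vertices, estimate four sums by two
anatomy lemmas, and then adjust the exponent by a further argument. We replace
all of this by the classical Schur test, in the form of one H\"older inequality.
The test function is the denominator of $n/N$, where $N$ is the centre.

This also shortens the rest of the proof. The Schur test allows one of
$\nu_p(v),\nu_p(w)$ to be arbitrarily far from $k$, whereas \cite{HVW} requires
$|\nu_p(v)-k|+|\nu_p(w)-k|\le1$. The six-region analysis of
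\cite[Lemma 3.2]{HVW} can therefore give way to a few lines based on the AM--GM
inequality. Finally, the anatomy lemmas of \cite{HVW,KMY25} are themselves
proved by exponential moments. By keeping the moment $\kappa$ in the statement,
we have no threshold $C$ to carry through the induction, and no exceptional sets
of pairs in the application.

\section{Proof of Proposition \ref{prop:step}}\label{sec:step}

We may assume that $M:=M(\mathcal P)$ is finite. Take a system with $X>0$ that
is centred at every prime outside $\mathcal P\cup\{p\}$. For $i,j\ge0$, let
\[
V_i:=\{v\in V:\nu_p(v)=i\},\qquad W_j:=\{w\in W:\nu_p(w)=j\},\qquad
\E_{i,j}:=\E\cap(V_i\times W_j),
\]
and put
\[
\alpha_i:=\frac{\mu_\psi^f(V_i)}{\mu_\psi^f(V)},\qquad
\beta_j:=\frac{\mu_\theta^g(W_j)}{\mu_\theta^g(W)},\qquad
m(i,j):=K^{\ind{i\ne j}}p^{-|i-j|/q}(\alpha_i\beta_j)^s.
\]
The sequences $(\alpha_i)$ and $(\beta_j)$ are finitely supported, and each has
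sum $1$.

\begin{Lemma}[Removing a prime]\label{lem:remove}
For all $i,j\ge0$ we have $\Sigma(\E_{i,j})\le m(i,j)MX^s$.
\end{Lemma}

\begin{proof}
Divide the elements of $V_i$ by $p^i$ and those of $W_j$ by $p^j$, and let
$\tilde\E$ be the resulting image of $\E_{i,j}$. With $\ell=\min(i,j)$, define
\[
\tilde\psi(n)=p^{j-\ell}\psi(p^in),\quad
\tilde\theta(n)=p^{i-\ell}\theta(p^jn),\quad
\tilde f(n)=p^{-i}f(p^in),\quad
\tilde g(n)=p^{-j}g(p^jn).
\]
Then $(1\star\tilde f)(n)\le p^{-i}(1\star f)(p^in)\le n$, and likewise for
$\tilde g$. For $v=p^i\tilde v\in V_i$ and $w=p^j\tilde w\in W_j$ we have
$\gcd(v,w)=p^\ell\gcd(\tilde v,\tilde w)$, and
\[
D_{\tilde\psi,\tilde\theta}(\tilde v,\tilde w)=D_{\psi,\theta}(v,w),\qquad
\mu_{\tilde\psi}^{\tilde f}(\tilde v)=p^{j-\ell}\mu_\psi^f(v),\qquad
\mu_{\tilde\theta}^{\tilde g}(\tilde w)=p^{i-\ell}\mu_\theta^g(w).
\]
So the new data form a system, with $p^{|i-j|}\alpha_i\beta_jX$ in place of $X$.
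It is centred at $p$ with $k=0$. The other valuations are unchanged, so it is
centred at every prime outside $\mathcal P$. Since
$\kappa(r(v,w))\le K^{\ind{i\ne j}}\kappa(r(\tilde v,\tilde w))$, we obtain
\[
\Sigma(\E_{i,j})\le K^{\ind{i\ne j}}p^{-|i-j|}\Sigma(\tilde\E)
\le K^{\ind{i\ne j}}p^{-|i-j|}M\big(p^{|i-j|}\alpha_i\beta_jX\big)^s
=m(i,j)MX^s.\qedhere
\]
\end{proof}

\begin{Lemma}[A dichotomy]\label{lem:dichotomy}
Either $\sum_{i,j}m(i,j)\le1$, or there is an integer $k\ge0$ with
\[
\sum_{i\ne k,\ j\ne k}m(i,j)\ll p^{-1-2\eps}.
\]
\end{Lemma}

\begin{proof}
Choose $k$ to maximise $(\alpha_k+\beta_k)/2$, and call the maximum $1-\gamma$.
Thus $\sum_{i\ne k}\alpha_i+\sum_{j\ne k}\beta_j=2\gamma$. By AM--GM,
\begin{equation}\label{eq:diag}
\sum_im(i,i)\le\sum_i\Big(\frac{\alpha_i+\beta_i}2\Big)^{1+2\eps}
\le(1-\gamma)^{2\eps}\le1-2\eps\gamma.
\end{equation}
Since $2s\ge1$, AM--GM also gives, for each $h\in\mathbb Z$,
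\begin{equation}\label{eq:shift}
\sum_{\substack{j-i=h\\ i\ne k,\ j\ne k}}(\alpha_i\beta_j)^s
\le\Bigg(\sum_{\substack{j-i=h\\ i\ne k,\ j\ne k}}
\frac{\alpha_i+\beta_j}2\Bigg)^{2s}\le\gamma^{2s}.
\end{equation}
When $h\ne0$, the omitted pairs $(k,k+h)$ and $(k-h,k)$ contribute at most
$(2\gamma)^s$ each, so $\sum_{j-i=h}(\alpha_i\beta_j)^s\le5\gamma^s$.
Multiplying by $Kp^{-|h|/q}$, summing over $h\ne0$ and adding \eqref{eq:diag},
we find that
\[
\sum_{i,j}m(i,j)\le1-2\eps\gamma+O\big(p^{-1/q}\gamma^{1-1/q}\big).
\]
If the left-hand side exceeds $1$, this forces $\gamma\ll1/p$. Summing
\eqref{eq:shift} against $Kp^{-|h|/q}$ over all $h$ then gives
$\sum_{i\ne k,\,j\ne k}m(i,j)\ll\gamma^{2s}\ll p^{-1-2\eps}$.
\end{proof}

In the first case of Lemma \ref{lem:dichotomy}, summing Lemma \ref{lem:remove}
over all $i,j$ gives $\Sigma(\E)\le MX^s$. In the second case, let
\[
\E^*:=\{(v,w)\in\E:\ \nu_p(v)=k\text{ or }\nu_p(w)=k\}.
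\]
Replacing $\E$ by $\E^*$ produces a system centred at every prime outside
$\mathcal P$, so $\Sigma(\E^*)\le MX^s$. Applying Lemma \ref{lem:remove} to the
remaining pairs, we get
\[
\Sigma(\E)=\Sigma(\E^*)+\sum_{i\ne k,\ j\ne k}\Sigma(\E_{i,j})
\le\big(1+O(p^{-1-2\eps})\big)MX^s.
\]
This proves Proposition \ref{prop:step}. \qed

\section{Proof of Proposition \ref{prop:centred}}\label{sec:centred}

Take a system that is centred at every prime $p$, with exponent $k_p$. We may
take $k_p=0$ for all but finitely many $p$, and put $N:=\prod_pp^{k_p}$. For
$n\in\N$, write $n/N=n^+/n^-$ in lowest terms.

If $(v,w)\in\E$, then no prime divides both $v^+v^-$ and $w^+w^-$. Hence
$v/w=(v^+w^-)/(v^-w^+)$ is in lowest terms, that is, $v/\gcd(v,w)=v^+w^-$ and
$w/\gcd(v,w)=v^-w^+$. As $D_{\psi,\theta}(v,w)\le1$, it follows that
\begin{equation}\label{eq:edge}
\psi(v)v^-w^+\le1,\qquad\theta(w)w^-v^+\le1,\qquad
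\kappa(r(v,w))=\kappa(v^+v^-)\kappa(w^+w^-).
\end{equation}

Define
\[
F(v):=\frac{f(v)}{vv^-}\,\kappa(v^+v^-)^q,\qquad
G(w):=\frac{g(w)}{ww^-}\,\kappa(w^+w^-)^q.
\]
We claim that, for every $x>0$,
\begin{equation}\label{eq:count}
\sum_{v:\ v^+\le x}F(v)\le H^2x,\qquad\sum_{w:\ w^+\le x}G(w)\le H^2x.
\end{equation}
Indeed, $\kappa^q=1\star\eta$, where $\eta(d)=\prod_{p\mid d}(\kappa_p^q-1)$ for
squarefree $d$ and $\eta(d)=0$ otherwise. We have $\eta\ge0$ and
$\sum_d\eta(d)/d=H$. Therefore $\sum_{n\le x}\kappa(n)^q\le Hx$, and by
\eqref{eq:conv},
\[
(f\star\kappa^q)(n)=\sum_{d\mid n}\eta(d)\,(1\star f)(n/d)\le Hn.
\]
The integers $v$ with $v^+=n$ satisfy $vv^-=Nn$, so the sum of $F(v)$ over them
is at most $\kappa(n)^q(f\star\kappa^q)(Nn)/(Nn)\le H\kappa(n)^q$. Summing over
$n\le x$ proves the claim for $F$, and the proof for $G$ is the same.

Now put
\[
A(v,w):=\mu_\psi^f(v)\,\psi(v)v^-\,G(w),\qquad
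B(v,w):=\mu_\theta^g(w)\,\theta(w)w^-\,F(v).
\]
Fix $v$ with $\psi(v)>0$. By \eqref{eq:edge}, every $w$ with $(v,w)\in\E$ has
$w^+\le1/(\psi(v)v^-)$. By \eqref{eq:count}, the sum of $A(v,w)$ over these $w$
is at most $H^2\mu_\psi^f(v)$, and this is trivially true when $\psi(v)=0$.
Arguing symmetrically for $B$, we get
\[
\sum_{\E}A\le H^2\mu_\psi^f(V),\qquad\sum_{\E}B\le H^2\mu_\theta^g(W).
\]
The factors $v^-$ and $w^-$ cancel in the product $AB$. On $\E$ this leaves
\[
A(v,w)B(v,w)=\big(\mu_\psi^f(v)\mu_\theta^g(w)\big)^2\kappa(r(v,w))^q.
\]
Since $\frac1q+\frac1q+2\eps=1$, H\"older's inequality gives
\[
\Sigma(\E)=\sum_{\E}A^{1/q}B^{1/q}\big(\mu_\psi^f(v)\mu_\theta^g(w)\big)^{2\eps}
\le(H^4X)^{1/q}X^{2\eps}\le H^2X^s,
\]
where the last step uses $H\ge1$ and $q>2$. This proves Proposition
\ref{prop:centred}, and with it Theorems \ref{thm:main} and \ref{thm:HVW}. \qed

\section{The quantitative application}\label{sec:application}

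Theorems \ref{thm:KM} and \ref{thm:KMY} both follow from the next bound. For
$\psi\le1/2$ it is \cite[Theorem 2]{KMY25}.

\begin{Corollary}[Variance bound]\label{cor:variance}
For all $\psi:\N\to\Rp$, $N\in\N$ and $\eps\in(0,1/2)$,
\[
\int_0^1\big(S(N,\alpha)-\Psi(N)\big)^2\,\mathrm d\alpha
\le\Psi(N)+O_\eps\big(\Psi(N)^{1+2\eps}\big).
\]
\end{Corollary}

\begin{proof}[Proof of Theorems \ref{thm:KM} and \ref{thm:KMY}, assuming
Corollary \ref{cor:variance}]
By Chebyshev's inequality, the measure of
$\{\alpha:S(N,\alpha)\le\Psi(N)/2\}$ tends to $0$. So for each fixed $Y$ the set
$\{\alpha:\sup_NS(N,\alpha)\le Y\}$ is null. As $S(N,\alpha)$ is non-decreasing
in $N$, Theorem \ref{thm:KM} follows.

For Theorem \ref{thm:KMY} we use the usual dyadic argument, as in
\cite[Lemma 1.5]{H98} and \cite[Section 4]{KMY25}. We may assume that $\eps<1$.
Let $N_m$ be the least $N\ge0$ with $\Psi(N)\ge m$. Since $\psi\le1/2$, we have
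$m\le\Psi(N_m)<m+1$. Put $E_m(\alpha):=S(N_m,\alpha)-\Psi(N_m)$, so that
$E_0=0$. For $l<m$, Corollary \ref{cor:variance} applied to the restriction of
$\psi$ to $(N_l,N_m]$ gives $\int_0^1(E_m-E_l)^2\ll_\eps(m-l)^{1+\eps}$.

If $m<2^J$, the binary expansion of $m$ expresses $E_m$ as a sum of at most $J$
distinct increments $E_{(l+1)2^j}-E_{l2^j}$ with $0\le j<J$ and
$0\le l<2^{J-j}$. By Cauchy--Schwarz,
\[
\int_0^1\max_{m<2^J}E_m^2\,\mathrm d\alpha
\ll_\eps J\sum_{0\le j<J}2^{J-j}2^{j(1+\eps)}\ll_\eps J2^{J(1+\eps)}.
\]
Thus $\sum_J2^{-J(1+2\eps)}\max_{m<2^J}E_m^2$ is integrable, and its terms tend
to $0$ almost everywhere. Hence $E_m(\alpha)=o(m^{1/2+\eps})$ for almost all
$\alpha$. For $N_m\le N<N_{m+1}$ we have $\Psi(N)=m+O(1)$ and
$S(N_m,\alpha)\le S(N,\alpha)\le S(N_{m+1},\alpha)$, which finishes the proof.
\end{proof}

To prove Corollary \ref{cor:variance}, let $\chi_n(\alpha)$ be the number of
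integers $a$ coprime to $n$ that satisfy \eqref{eq:approx}, and let
$\lambda_n:=\int_0^1\chi_n=2\mu_\psi^\varphi(n)$. For $T\ge1$, define
\[
\kappa^{(T)}(n):=\prod_{p\mid n}\big(1+3\min(1,T/p)\big).
\]
The next lemma combines the classical overlap computation (see \cite{PV90}) with
the truncated Legendre sieve of \cite[Section 5]{KMY25}. We arrange it so that
the single weight $\kappa^{(T)}$ controls the whole error.

\begin{Lemma}[Overlap estimate]\label{lem:overlap}
Let $\eps\in(0,1/2)$ and $v,w\in\N$, and write $D=D_{\psi,\psi}(v,w)$ and
$r=r(v,w)$. If $1\le T\le\max(1,2D)$, then
\[
\int_0^1\chi_v\chi_w\le\ind{v=w}\lambda_v
+\lambda_v\lambda_w\Big(1+O_\eps\big(T^{\eps-1}\kappa^{(T)}(r)\big)\Big).
\]
\end{Lemma}

\begin{proof}
We may assume that $\psi(v)\psi(w)>0$. Let $L=\lcm(v,w)$. Let $\Delta(y)$ be the
length of the intersection of two intervals, of radii $\psi(v)/v$ and
$\psi(w)/w$, whose centres differ by $y/L$. Then $\Delta$ is even and is
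non-increasing on $[0,\infty)$, with
\[
I:=\int_{\mathbb R}\Delta=\frac{4L\psi(v)\psi(w)}{vw},\qquad
\Delta(0)=\frac I{2D}.
\]
Comparing a sum with an integral, we get for every $d\in\N$ that
\begin{equation}\label{eq:riemann}
\Big|\frac dI\sum_{h\ne0,\ d\mid h}\Delta(h)-1\Big|
\le\min\Big(1,\frac dD\Big)\le\min\Big(1,\frac{2d}T\Big)
\le2\Big(\frac dT\Big)^{1-\eps}.
\end{equation}

By periodicity, $\int_0^1\chi_v\chi_w=\sum_{h\in\mathbb Z}R(h)\Delta(h)$, where
$R(h)$ counts the pairs of reduced residues $a\bmod v$, $b\bmod w$ with
$bL/w-aL/v\equiv h\pmod L$. Reduced fractions with different denominators are
distinct modulo $1$, so the term $h=0$ equals $\ind{v=w}\lambda_v$.

To compute $R(h)$, choose $a$ and $b$ uniformly and independently. By the
Chinese remainder theorem, the reductions of $bL/w-aL/v$ modulo the prime powers
$p^e\,\Vert\,L$ are independent. If $p\mid r$, exactly one of $L/v$ and $L/w$ is
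prime to $p$, so the reduction is uniformly distributed on the units. If
$p\nmid r$, it is a difference of two independent uniform units, and equals $h$
with probability $p^{1-e}(p-2+\ind{p\mid h})/(p-1)^2$. Therefore
\[
R(h)=\frac{\lambda_v\lambda_w}{I}\prod_{p\mid L}
\big(1-u_p+u_p\,p\,\ind{p\mid h}\big),\qquad
u_p:=\begin{cases}-1/(p-1)&\text{if }p\mid r,\\
1/(p-1)^2&\text{if }p\nmid r.\end{cases}
\]

All the factors are non-negative. Those with $p\mid r$ and $p>T$ have product at
most
\[
Z:=\prod_{p\mid r,\ p>T}\Big(1+\frac1{p-1}\Big).
\]
Let $Q$ be the product of the other primes dividing $L$. Their factors multiply
out to $\sum_{d\mid Q}c_d\,d\,\ind{d\mid h}$, where
$c_d=\prod_{p\mid d}u_p\prod_{p\mid Q/d}(1-u_p)$. We have $\sum_{d\mid Q}c_d=1$
and
\[
\sum_{d\mid Q}|c_d|\,d^{1-\eps}=\prod_{p\mid Q}\big(1-u_p+|u_p|p^{1-\eps}\big)
\le\prod_{p\mid r,\ p\le T}4\ \cdot\prod_p\big(1+4p^{-1-\eps}\big).
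\]
Together with \eqref{eq:riemann}, this gives
\[
\sum_{h\ne0}R(h)\Delta(h)\le\lambda_v\lambda_w
\Big(Z+O_\eps\Big(T^{\eps-1}Z\prod_{p\mid r,\ p\le T}4\Big)\Big).
\]
Finally, put $Z':=\prod_{p\mid r,\,p>T}(1+3T/p)$, so that
$\kappa^{(T)}(r)=Z'\prod_{p\mid r,\,p\le T}4$. Expanding $Z$ and $Z'$ and
comparing terms shows that $Z\le Z'$ and $Z\le1+Z'/T$. We use the first bound in
the error term and the second in the main term.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:variance}]
For each pair $v,w\le N$, apply Lemma \ref{lem:overlap} with the least
$T\in\{1,2,4,\dots\}$ such that $D_{\psi,\psi}(v,w)\le T$. Summing over the
pairs gives
\begin{equation}\label{eq:dyadic}
\int_0^1S(N,\alpha)^2\,\mathrm d\alpha\le\Psi(N)+\Psi(N)^2
+O_\eps\Bigg(\sum_TT^{\eps-1}
\sum_{\substack{v,w\le N\\ D_{\psi,\psi}(v,w)\le T}}
\lambda_v\lambda_w\,\kappa^{(T)}(r(v,w))\Bigg).
\end{equation}
We bound the inner sum by Theorem \ref{thm:main}, with $f=g=\varphi$,
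$\kappa=\kappa^{(T)}$, $K=4$, and $\psi/T$ in place of both $\psi$ and $\theta$.
By Mertens' bound,
\[
\log H\ll_\eps\sum_p\frac{\min(1,T/p)}p\le\log\log(3T)+O(1),
\]
so $H^2\ll_\eps T^{\eps/2}$. The inner sum is therefore
$O_\eps\big(T^{2+\eps/2}(\Psi(N)/T)^{1+2\eps}\big)$, and the error term in
\eqref{eq:dyadic} is
\[
\ll_\eps\Psi(N)^{1+2\eps}\sum_{T\in\{1,2,4,\dots\}}T^{-\eps/2}
\ll_\eps\Psi(N)^{1+2\eps}.
\]
Subtracting $\Psi(N)^2$ from both sides of \eqref{eq:dyadic} completes the
proof.
\end{proof}

\end{document}
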